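\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Linking forms for torus and $\Z/p$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a torus or a cyclic group of odd prime order acts on a
Poincar\'e duality space $M$. We give a short proof of Sikora's congruences
mod $4$ between the cohomology of $M$ and that of the fixed point set.
Earlier proofs carry Poincar\'e duality through all the terms of a spectral
sequence. We use the Gysin sequence and a single bilinear form, given by the
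cup product, on the torsion submodule of the equivariant cohomology of $M$.
\end{abstract}

\maketitle

\section{Introduction}

When a circle acts on a space $M$, the total Betti numbers of $M$ and of the
fixed point set $F$ have the same parity. Sikora \cite{Si} found that
Poincar\'e duality often improves this to a congruence mod $4$, and that the
same happens for $\Z/p$-actions. We reprove his three theorems in their
original generality.

The idea is as follows. Let $D$ be the torsion submodule of the
$\Q[u]$-module $H^*_{S^1}(M;\Q)$. The Gysin sequence and localization give
\begin{equation}\label{idea}
\dim H^*(M;\Q)-\dim H^*(F;\Q)=2(\dim D-\dim uD).
\end{equation}
Classes in $D$ lift to $H^*_{S^1}(M,F;\Q)$, and multiplying lifts defines a
non-degenerate form $\la x,y\ra$ on $D$. Under Sikora's hypotheses,
$\la x,y\ra$ and $\la ux,y\ra$ are skew-symmetric after a change of signs.
Their ranks $\dim D$ and $\dim uD$ are therefore even. For $\Z/p$ we use the
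same form, with the mapping torus of a generator in the role of $M$.

The simplest earlier proof known to us is that of Allday, Hanke and Puppe
\cite{AHP}. For circle actions it consists, like Sikora's, of two separate
arguments. In even dimensions it combines the Euler characteristic formula
with the theorem of Bredon and Chang--Skjelbred that the components of $F$
satisfy Poincar\'e duality. In odd dimensions it shows inductively that every
term of the spectral sequence of the Borel fibration satisfies Poincar\'e
duality, and it builds a skew form from each differential. We need none of
these steps, and one argument covers both parities. A spectral sequence
appears only in Section \ref{sFp}, to translate a hypothesis which is stated
in terms of one.

Several ideas are borrowed. The last factor of $2$ comes from the even rank
of a skew form, as it does in \cite{Si,AHP}. Our form is a $\K[u]$-analogue
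of the classical linking form, and we use it much as Browder \cite{Bro} and
Lusztig--Milnor--Peterson \cite{LMP} use skew pairings to study torsion and
semicharacteristics. For circle actions, a self-duality of $D$ can also be
read off from equivariant Poincar\'e duality and the universal coefficient
theorem, see \cite[Section 3]{AFP}; we do not use those results. The use of
the Bockstein to control multiplication by the generator of
$H^1(B\Z/p;\F_p)$ is in the spirit of \cite{Ha,AHP}.

As in \cite{Si}, groups act on paracompact spaces of finite cohomological
dimension over $\Z$, and $H^*$ is sheaf cohomology. For a field $\K$, a
\emph{$PD_\K(n)$-space} is a connected space $M$ such that $H^*(M;\K)$ is
finite dimensional and vanishes above degree $n$, $H^n(M;\K)\cong\K$, and the
cup product pairs $H^i(M;\K)$ and $H^{n-i}(M;\K)$ non-degenerately for
every $i$.

\subsection{Torus actions}

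Write $b^i(X)=\dim H^i(X;\Q)$.

\begin{theorem}[\cite{Si}]\label{torus}
(Proof in Section \ref{sT}) Let a torus $T$ act on a $PD_\Q(n)$-space $M$ so
that only finitely many subtori occur as identity components of stabilizers.
If $n$ is odd, assume that $M^T\neq\emptyset$ and that $b^i(M)=0$ for every
even $i$ with $0<i\leq (n-1)/2$. Then
$$\sum_i b^i(M^T)\equiv\sum_i b^i(M)\pmod 4.$$
\end{theorem}

\subsection{$\Z/p$-actions}

Let $p$ be an odd prime. An action of $\Z/p$ on $X$ is \emph{nice} if each
$H^i(X;\F_p)$ is the direct sum of a trivial $\F_p[\Z/p]$-module $U^i$ and a
free one. In that case
$$t^i(X):=\dim H^2(\Z/p,H^i(X;\F_p))=\dim U^i.$$
In particular, $t^i(X^{\Z/p})=\dim H^i(X^{\Z/p};\F_p)$. For an action on a
$PD_{\F_p}(n)$-space $M$, the hypothesis on odd $n$ takes the following form:
\begin{equation}\label{hyp}
\begin{minipage}{4.2in}
if $n$ is odd, then $M^{\Z/p}\neq\emptyset$ and $t^i(M)=0$ for every even $i$
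with $0<i\leq (n-1)/2$.
\end{minipage}
\end{equation}

\begin{theorem}[\cite{Si}]\label{Zp}
(Proof in Section \ref{sZ}) Suppose that a nice $\Z/p$-action on a
$PD_{\F_p}(n)$-space $M$ satisfies (\ref{hyp}), and that $H^*(M;\Z)$ has no
$p$-torsion. Then
\begin{equation}\label{cong}
\sum_i t^i(M^{\Z/p})\equiv\sum_i t^i(M)\pmod 4.
\end{equation}
\end{theorem}

\begin{theorem}[\cite{Si}]\label{Fp}
(Proof in Section \ref{sFp}) Suppose that a nice $\Z/p$-action on a
$PD_{\F_p}(n)$-space $M$ satisfies (\ref{hyp}). Suppose also that, in the
mod $p$ Leray spectral sequence of $M\times_{\Z/p}E\Z/p\to B\Z/p$, the
differential $d_r$ vanishes on $E_r^{kl}$ whenever $r\geq 3$ is odd and
$k\geq n$. Then (\ref{cong}) holds.
\end{theorem}

In \cite{Si} the last theorem assumes a fixed point for even $n$ too; we do
not need this. Theorem \ref{Zp} is extended in \cite{AHP} to a wider class of
actions, which we do not consider.

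\subsection{$S^1$-actions on $3$-manifolds}

The following example is not used later, but it shows what the form is. Let
$S^1$ act smoothly on a closed connected oriented $3$-manifold $M$, with
fixed point set consisting of $c>0$ circles. The orbit space $\Sigma$ is an
oriented surface of some genus $g$ with $c$ boundary circles. The module $D$
is the image of $H^1(\Sigma,\partial\Sigma;\Q)$ in $H^1(\Sigma;\Q)$, with
$uD=0$, and our form is a multiple of the intersection form of $\Sigma$.
Formula (\ref{idea}) reads $2+2b^1(M)-2c=4g$.

\section{Poincar\'e duality on torsion submodules}

Let $(G,\K)$ be $(S^1,\Q)$ or $(\Z/p,\F_p)$, and regard $G$ as a subgroup of
$S^1$. Let $G$ act on a $PD_\K(n)$-space $M$, with fixed point set $F$.
Coefficients are in $\K$ unless others are shown, and $|x|$ is the degree of
$x$. Take $EG=S^\infty$, and let $u\in H^2(BG)$ be the Euler class of the
circle bundle $S^1\times_G S^\infty\to BG$. Then
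$$H^*(BS^1)=\Q[u],\qquad H^*(B\Z/p)=\Lambda(s)\otimes\F_p[u],$$
where $|s|=1$ and the Bockstein $\beta$ takes $s$ to $u$. Put
$$N=(M\times S^1)/G,\qquad A=H^*_G(M),\qquad B=H^*(N).$$
For $G=S^1$ the space $N$ is just $M$. Let $A'=H_G^*(M,F)$ and
$B'=H^*(N,(F\times S^1)/G)$ be the relative groups, and let $j$ denote the
natural maps $A'\to A$ and $B'\to B$. We use two standard facts, neither of
which involves Poincar\'e duality.

\smallskip
\noindent{\bf (Localization)} The restriction
$A\to H_G^*(F)=H^*(F)\otimes H^*(BG)$ is an isomorphism in all sufficiently
high degrees. See \cite[Section 3.10]{AP} and \cite{Qu}.

\smallskip
\noindent{\bf (Gysin)} The pull-back of the above circle bundle to
$M\times_G S^\infty$ has total space $(M\times S^1\times S^\infty)/G$. This
is homeomorphic to $N\times S^\infty$ by $[x,z,e]\mapsto([x,z],z^{-1}e)$. So
its Gysin sequence \cite[Ch.~IV]{Bre} is an exact sequence
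\begin{equation}\label{gysin}
\cdots\to A^{i-2}\xrightarrow{\ u\ }A^i\xrightarrow{\ \rho\ }B^i
\xrightarrow{\ \partial\ }A^{i-1}\xrightarrow{\ u\ }A^{i+1}\to\cdots,
\end{equation}
in which $\rho$ is a ring homomorphism and $\partial$ is integration along
the fiber. There is also such a sequence for $A',B'$, compatible with $j$,
and one with integer coefficients, compatible with change of coefficients.
For $b\in B$ and for $a$ in $A$ or $A'$,
\begin{equation}\label{proj}
\partial(b\cdot\rho(a))=\partial(b)\cdot a.
\end{equation}

\subsection{The linking form}

By a \emph{duality of degree $d$} on a finite dimensional graded
$\K[u]$-module we mean a non-degenerate $\K$-bilinear form such that
$\la x,y\ra=0$ unless $|x|+|y|=d$, and
$$\la x,y\ra=(-1)^{|x||y|}\la y,x\ra,\qquad \la ux,y\ra=\la x,uy\ra.$$
Let $D=j(A')$ be the kernel of $A\to H^*_G(F)$.

\begin{proposition}\label{link}
Suppose that $N$ is a $PD_\K(d+1)$-space. Then $D$ is finite dimensional, it
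contains the kernel of $u:A\to A$, and it has a duality of degree $d$ such
that $\la xa,y\ra=\la x,ay\ra$ for all $a\in A$.
\end{proposition}

\begin{proof}
Each $A^i$ is finite dimensional by (\ref{gysin}), and $D$ vanishes in high
degrees by localization. So $D$ is finite dimensional and $u$ is nilpotent on
it. Since $u$ is injective on $H^*_G(F)$, if $ua\in D$ then $a\in D$. Hence
$D\cap uA=uD$, and $D$ contains $Z:=\ker u=\partial B$. By nilpotence, every
non-zero submodule of $D$ has non-zero intersection with $Z$. As $\partial B$
vanishes above degree $d$, so does $D$.

Let $\int:B\to\K$ be an isomorphism on $B^{d+1}$ and zero in other degrees.
The functional $\int\circ j$ on $B'$ vanishes on $\ker\partial=\rho(A')$,
because $j\rho(A')=\rho(D)$ and $D^{d+1}=0$. So there is a functional
$\lambda:A'\to\K$, zero outside degree $d$, with
$\lambda\circ\partial=\int\circ j$. For $x=j(x')$ and $y=j(y')$ in $D$, put
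$$\la x,y\ra=\lambda(x'y').$$
Since $x'y'=xy'=x'y$ in $A'$, this does not depend on the lifts. All the
required properties except non-degeneracy are properties of the cup product.

By (\ref{proj}), for $b\in B$ and $y\in D$,
$$\la\partial b,y\ra=\lambda(\partial(b)\cdot y')
=\lambda\partial(b\cdot\rho(y'))=\int b\cdot\rho(y).$$
If $y$ is orthogonal to $Z$, then Poincar\'e duality for $N$ gives
$\rho(y)=0$, so $y\in D\cap uA=uD$. Thus the kernel of the map $D\to Z^*$,
$y\mapsto\la\,\cdot\,,y\ra$, lies in $uD$. Since $uD$ has codimension
$\dim Z$ in $D$, this map is onto. Hence no non-zero element of $Z$ lies in
the radical of the form. The radical is a submodule of $D$, so it is zero.
\end{proof}

\subsection{The mapping torus of a $\Z/p$-action}

This subsection is not needed for Theorem \ref{torus}. Let $G=\Z/p$. Then
$N\to S^1/G$ is a bundle over a circle, with fiber $\iota:M\to N$ and with a
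generator $g$ of $G$ as monodromy. Put $\tau=g-1$. With coefficients in $\Z$
or $\F_p$, the exact sequence of the pair $(N,M)$ gives the Wang sequence
\begin{equation}\label{wang}
0\to H^{i-1}(M)/\tau H^{i-1}(M)\xrightarrow{\ \sigma\ }H^i(N)
\xrightarrow{\ \iota^*\ }H^i(M)^G\to 0.
\end{equation}
Here $\sigma(h)\cdot b=\sigma(h\cdot\iota^*b)$, and $\theta=\sigma(1)$ is the
pull-back of a generator of $H^1(S^1/G)$. In particular,
\begin{equation}\label{theta}
\theta b=\sigma(\iota^*b).
\end{equation}
The composite $\iota^*\rho$ is the restriction to the fiber $M$ of
$M\times_G S^\infty\to BG$. Mod $p$, the class $\rho(s)$ is a non-zero
multiple of $\theta$. This follows from (\ref{gysin}) when $M$ is a point,
and in general by naturality. We write $sb$ for $\rho(s)b$.

\begin{lemma}\label{N}
$N$ is a $PD_{\F_p}(n+1)$-space. If the action on $M$ is nice, then
$\dim sB^i=t^i(M)$.
\end{lemma}

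\begin{proof}
The $p$-group $G$ acts trivially on $H^n(M)\cong\F_p$. So $\sigma$ maps
$H^n(M)$ isomorphically onto $B^{n+1}$, and the orthogonal complement of
$H^*(M)^G$ under the cup product pairing is $\tau H^*(M)$. Let $b\in B$ be
homogeneous and non-zero. If $\iota^*b\neq0$, then
$\sigma(h)b=\sigma(h\cdot\iota^*b)$ is a non-zero element of $B^{n+1}$ for
some $h$. Otherwise $b=\sigma(h)$ with $h\notin\tau H^*(M)$, and
$bb'=\sigma(h\cdot\iota^*b')$ is a non-zero element of $B^{n+1}$ for some
$b'$. This proves the first claim.

By (\ref{theta}), $sB^i$ is isomorphic to the image of $H^i(M)^G$ in
$H^i(M)/\tau H^i(M)$. The invariants of a free module lie in the image of
$\tau$, so for a nice action this image is isomorphic to $U^i$.
\end{proof}

\section{Proofs of the main results}

\begin{lemma}\label{four}
Let $W$ be a non-negatively graded $\K[u]$-module and $H$ a finite
dimensional graded vector space, related by an exact sequence
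$$\cdots\to W^{i-2}\xrightarrow{\ u\ }W^i\to H^i\to W^{i-1}
\xrightarrow{\ u\ }W^{i+1}\to\cdots.$$
Suppose that $\ker u$ lies in a finite dimensional graded submodule $V$ which
has a duality of degree $n-1$. If $n$ is odd, suppose also that $W^0$ is
spanned by a non-torsion element and that $H^i=0$ for even $i$ with
$0<i\leq(n-1)/2$. Then $\dim H\equiv\rank W\pmod 4$.
\end{lemma}

\begin{proof}
Since $W/uW$ embeds in $H$, the module $W$ is finitely generated. So it is a
finite sum of modules of the form $\K[u]$ and $\K[u]/(u^k)$, and
\begin{align*}
\dim H&=\dim\coker u+\dim\ker u=\rank W+2\dim\ker u\\
&=\rank W+2(\dim V-\dim uV).
\end{align*}

We claim that any two classes of even degree in $V$ are orthogonal. For even
$n$ this holds because $n-1$ is odd. Let $n$ be odd, and let $e$ span $W^0$.
For even $i$ with $0\leq i\leq(n-1)/2$, exactness shows that $W^i$ is spanned
by the non-torsion element $u^{i/2}e$, so $V^i=0$. By duality, $V^i=0$ for
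all even $i$, and the claim follows.

By the claim, $\omega(x,y)=(-1)^{|x|}\la x,y\ra$ is skew-symmetric. So is
$\omega(ux,y)$, because $\omega(ux,y)=\omega(x,uy)$. These forms have ranks
$\dim V$ and $\dim uV$, and both ranks are even since
$\operatorname{char}\K\neq2$.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}\label{sT}

We may assume that $T$ is non-trivial. Choose a circle $G\subset T$ lying in
none of the finitely many proper subtori which occur as identity components
of stabilizers. Then $F=M^G=M^T$. Here $N=M$, so Proposition \ref{link} gives
a duality of degree $n-1$ on $D$. If $F\neq\emptyset$, then $1\in A^0$ is not
torsion. So Lemma \ref{four} applies to (\ref{gysin}), with $W=A$, $H=H^*(M)$
and $V=D$. By localization, $\rank A=\sum_i b^i(F)$. \qed

\subsection{A criterion for $\Z/p$-actions}

From now on $G=\Z/p$. We apply Lemma \ref{four} to the Gysin sequence
multiplied by $s$.

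\begin{proposition}\label{crit}
The congruence (\ref{cong}) holds for every nice action which satisfies
(\ref{hyp}) and the following two conditions:
\begin{enumerate}
\item[(a)] if $a\in A$ and $usa=0$, then $ua\in usA$;
\item[(b)] $\rho(A)\cap sB=\rho(sA)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{proj}), the sequence (\ref{gysin}) has the subcomplex
$$\cdots\to sA^{i-2}\xrightarrow{\ u\ }sA^i\xrightarrow{\ \rho\ }sB^i
\xrightarrow{\ \partial\ }sA^{i-1}\xrightarrow{\ u\ }sA^{i+1}\to\cdots.$$
We check that it is exact. At $sB^i$ this is (b). If $\rho(sa)=0$, then
$sa=ua_1$ for some $a_1$, and $usa_1=s^2a=0$, so $sa\in usA$ by (a). If
$usa=0$, then $ua=usa_1$ for some $a_1$ by (a). So $a-sa_1=\partial b$ for
some $b$, and $sa=s\,\partial b=\pm\partial(sb)$.

Put $W=sA$, $H=sB$ and $V=sD$, regraded so that $sx$ has the degree of $x$.
The kernel of $u$ on $W$ is $s\,\partial B$, which lies in $V$. By Lemma
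\ref{N} and Proposition \ref{link}, $D$ has a duality of degree $n$, and
$$\la sx,y\ra=(-1)^{|x|}\la x,sy\ra=(-1)^{|x||y|}\la sy,x\ra.$$
So $(sx,sy)\mapsto\la sx,y\ra$ is a well defined graded symmetric form on
$V$. It is non-degenerate because the form on $D$ is, and hence it is a
duality of degree $n-1$.

Finally, $\dim H^i=t^i(M)$ by Lemma \ref{N}, and $W^0$ is spanned by $s$,
which is not torsion if $F\neq\emptyset$. By localization, $W$ has the same
rank as $H^*(F)\otimes s\F_p[u]$, namely $\sum_i t^i(F)$. Now Lemma
\ref{four} gives (\ref{cong}).
\end{proof}

It remains to verify (a) and (b). This makes no use of Poincar\'e duality.

\subsection{Proof of Theorem \ref{Zp}}\label{sZ}

Put $L=H^*(M;\Z)$. It has no $p$-torsion, so $L/pL=H^*(M;\F_p)$.

We first show that $H^*(N;\Z)$ has no $p$-torsion. By (\ref{wang}) it is
enough to show this for $L/\tau L$. Let
$$\nu=1+g+\dots+g^{p-1}=\sum_{i=1}^p\binom pi\tau^{i-1},$$
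so that $\nu\tau=0$. Suppose that $px\in\tau L$. Then $\nu x=0$. On a free
$\F_p[G]$-module the kernel of $\nu$ is the image of $\tau$. Since the action
is nice, we may therefore change $x$ by an element of $\tau L$ so that it is
invariant mod $p$, say $\tau x=pw$. Then
$$0=\nu x=px+\sum_{i=2}^{p-1}\binom pi\tau^{i-1}x+p\,\tau^{p-2}w.$$
Dividing by $p$ and using $p\geq3$, we get $x\in\tau L$, as required.

(a) It follows that every class in $B$, and hence every class in
$\partial B=\ker u$, is the reduction of an integral class. So $\beta$
vanishes on $B$ and on $\ker u$. In particular $\rho\beta=\beta\rho=0$, so
$\beta A\subset uA$. If $usa=0$, then $0=\beta(sa)=ua-s\,\beta a$, and
therefore $ua\in usA$.

(b) Over the fiber $M$, our circle bundle is $M\times S^1\to M$. Under the
quotient map $M\times S^1\to N$, the integral class $\theta$ pulls back to
$p$ times a generator of $H^1(S^1;\Z)$. Naturality of integration along the
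fiber gives
$$\iota^*\rho\,\partial(\theta b)=\pm p\,\iota^*b
\qquad\text{for homogeneous } b\in H^*(N;\Z).$$
A homogeneous element of $\rho(A)\cap sB$ is the reduction of some such
$\theta b$, and it is killed by $\partial$. So $\partial(\theta b)=pz$ for
some $z\in H^*_G(M;\Z)$. As $L$ has no $p$-torsion, the formula above gives
$\iota^*b=\pm\iota^*\rho(z)$. By (\ref{theta}), $\theta b=\pm\theta\rho(z)$,
whose reduction lies in $\rho(sA)$. The opposite inclusion in (b) is
trivial. \qed

\subsection{Proof of Theorem \ref{Fp}}\label{sFp}

We use only the $H^*(BG)$-module structure of the spectral sequence. Write
$E_r^k$ for its $k$th column. We claim that for all $r\geq2$:
\begin{enumerate}
\item[(i)] $u:E_r^k\to E_r^{k+2}$ is onto for $k\geq0$ and injective for
$k\geq r-1$;
\item[(ii)] for even $k$, the map $s:E_r^k\to E_r^{k+1}$ is onto, and it is
injective if $k>0$.
\end{enumerate}
Both statements hold for $E_2^k=H^k(G,H^*(M))$, since the action is nice.

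Assume (i) for $r$. If $x\in E_r^k$ and $ux$ is a cycle, then $u\,d_rx=0$, so
$x$ is a cycle. If $k\geq r$ and $ux=d_ry$, then $y=uz$ for some $z$, so
$x=d_rz$. This proves (i) for $r+1$.

Assume (ii) for $r$. If $r$ is odd, then $u^nd_rx=d_r(u^nx)=0$ for all $x$ by
hypothesis. So $d_r=0$ by (i), and $E_{r+1}=E_r$. Let $r$ and $k\geq0$ be
even, and let $x\in E_r^k$. If $sx$ is a cycle, then $s\,d_rx=0$, so $x$ is a
cycle. If $k>0$ and $sx=d_ry$, then $y$ lies in an odd column, so $y=sz$ and
$x=\pm d_rz$. This proves (ii) for $r+1$.

Thus (i) and (ii) hold for $E_{n+2}=E_\infty$. Let
$A=\Phi^0\supset\Phi^1\supset\cdots$ be the filtration with quotients
$E^k_\infty$. It is finite in each degree, and $\Phi^1$ is the kernel of the
restriction $\iota^*\rho$. The surjectivity statements give
$$\Phi^2=uA,\qquad \Phi^1=sA+uA.$$
By (ii), the kernel of $s$ equals its image on
$\bigoplus_{k\geq2}E^k_\infty$, and hence also on $\Phi^2=uA$. This is (a).
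If $\rho(a)\in sB$, then $\iota^*\rho(a)=0$. So $a\in sA+uA$ and
$\rho(a)\in\rho(sA)$. This is (b). \qed

\end{document}
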